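\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{H^{\frac12}}
\newcommand{\D}{|D|^{\frac12}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Strongly interacting multi-solitons in the critical case]{Strongly interacting multi-solitons for the $L^2$-critical Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the $L^2$-critical equation
$$\partial_tu+\partial_x(-|D|u+u^3)=0$$
which converge in the energy space to a sum of $n$ decoupled solitary waves of the same speed. Lan and Wang constructed such solutions for all non-critical powers $p>2$, and conjectured that there are none for the critical power. We show that they exist for every $n\geq3$, with relative distances of order $t^{3/4}$. We also show that they do not exist for $n=2$, whatever the signs and the rate of convergence.
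\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The generalized Benjamin-Ono equations are
\begin{equation}\label{gBO}
\partial_tu+\partial_x(-|D|u+|u|^{p-1}u)=0,\qquad x\in\mathbb R,
\end{equation}
where $u$ is real and $|D|$ is the Fourier multiplier with symbol $|\xi|$. They have the solitary waves $c^{1/(p-1)}Q(c(x-ct))$, $c>0$. Here $Q$ is the even positive ground state of $|D|Q+Q=Q^p$, which is unique by Frank-Lenzmann \cite{FL}.

This paper is about the case $p=3$, the modified Benjamin-Ono equation
\begin{equation}\label{CP}
\partial_tu+\partial_x(-|D|u+u^3)=0.
\end{equation}
Kenig-Takaoka \cite{KT} proved that it is locally well-posed in $\h$. The flow conserves
$$M(u)=\frac12\int u^2,\qquad E(u)=\frac12\int\big|\D u\big|^2-\frac14\int u^4.$$
The scaling symmetry $u\mapsto c^{1/2}u(c^2t,cx)$ preserves $M$, so \eqref{CP} is $L^2$-critical.

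Let $n\geq2$. We call a solution $u\in\mathcal C([t_0,+\infty),\h)$ a \emph{strongly interacting $n$-soliton} if there are signs $\sigma_i\in\{\pm1\}$ and functions $x_i(t)$ such that, as $t\to+\infty$,
\begin{equation}\label{def}
\bigg\|u(t)-\sum_{i=1}^n\sigma_iQ(\cdot-t-x_i(t))\bigg\|_{\h}\to0,\qquad x_i(t)-x_{i+1}(t)\to+\infty\quad(i<n).
\end{equation}
By scaling, there is no loss in taking the common speed equal to $1$.

Lan-Wang \cite{LW} constructed such solutions of \eqref{gBO} for all $n\geq2$ and all $p\in(2,3)\cup(3,+\infty)$, with relative distances of order $\sqrt t$. The coefficients of their modulation system blow up as $p\to3$, and they conjectured that no such solution exists when $p=3$.

\subsection{Main result}
We show that the conjecture is false for every $n\geq3$ and true for $n=2$. Given the signs, and $\vec x\in\mathbb R^n$ with $x_1>\dots>x_n$, set
\begin{equation}\label{Af}
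(A\vec x)_i=x_i+2\sum_{j>i}\sigma_i\sigma_jx_j,\qquad f_i(\vec x)=\sum_{j\neq i}\frac{\sigma_i\sigma_j}{(x_i-x_j)^3}.
\end{equation}

\begin{theorem}[Existence]\label{MT1}
Let $p=3$ and $n\geq3$. Let $\sigma_1,\dots,\sigma_n$ be the first $n$ terms of
$$
\begin{cases}
+,+,-,-,+,+,-,-,\dots&\text{if $n$ is odd},\\
+,+,+,-,-,+,+,-,-,\dots&\text{if $n$ is even}.
\end{cases}
$$
Then the system
\begin{equation}\label{alg}
\frac{15}{64}A\vec\alpha=-\frac{16}{\pi}\vec f(\vec\alpha),\qquad\alpha_1>\dots>\alpha_n,
\end{equation}
has a solution $\vec\alpha$. Moreover, there exist $t_0,C>0$, a solution $u\in\mathcal C([t_0,+\infty),\h)$ of \eqref{CP} and functions $x_i(t)$ such that for all $t\geq t_0$,
$$\bigg\|u(t)-\sum_{i=1}^n\sigma_iQ(\cdot-t-x_i(t))\bigg\|_{\h}\leq Ct^{-\frac14},\qquad\big|x_i(t)-\alpha_it^{\frac34}\big|\leq Ct^{\frac23}.$$
\end{theorem}

\begin{theorem}[Non-existence]\label{MT2}
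Let $p=3$ and $n=2$. No solution of \eqref{CP} satisfies \eqref{def}, for any signs $\sigma_1,\sigma_2$ and any functions $x_1(t),x_2(t)$.
\end{theorem}

\begin{remark}
Together with \cite[Theorem 1.1]{LW}, these results settle the existence question for \eqref{gBO} with $p>2$: strongly interacting $n$-solitons exist if and only if $(p,n)\neq(3,2)$. Our proofs use no result of \cite{LW}.
\end{remark}

\begin{remark}
The closest earlier result in a critical setting is due to Lan-Yuan \cite{LY}. For the mass-critical gKdV equation they construct three-solitons with logarithmic distances. Their signs are those of Theorem \ref{MT1} for $n=3$, up to $u\mapsto-u$. Their solution is governed by a third order ODE system, coupled through profiles with tails on the right, and our system \eqref{ODE} is the Benjamin-Ono counterpart of it. They expect their theorem to extend to \eqref{CP}, and the case $n=3$ of Theorem \ref{MT1} confirms this. For gKdV they find explicit solutions of the ODE system only when $n=3$. We are not aware of an earlier result, for either equation, like Theorem \ref{MT1} with $n\geq4$ or like Theorem \ref{MT2}.

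Other related works are:
\begin{enumerate}
\item Nguyen \cite{Ng} and Jendrej \cite{J}, on two-solitons of non-critical gKdV equations;
\item Eychenne-Valet \cite{EV}, on two-solitons of subcritical fractional mKdV equations;
\item Martel-Rapha\"el \cite{MR} and Combet-Martel \cite{CM}, on strongly interacting blow-up bubbles for the critical NLS and gKdV equations;
\item Martel-Pilod \cite{MP}, on minimal mass blow-up for \eqref{CP}.
\end{enumerate}
\end{remark}

\begin{remark}
For $n\geq3$ we make no claim about uniqueness or about other choices of signs. Unlike \cite{LW}, we determine only the leading term of the positions.
\end{remark}

\subsection{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ scalar product and norm, $\|g\|_{\h}^2=\|\D g\|^2+\|g\|^2$, and $\langle y\rangle=\sqrt{1+y^2}$. The Hilbert transform is $\Hi g(x)=\frac1\pi\,{\rm p.v.}\!\int\frac{g(y)}{x-y}\dd y$, so that $|D|=\Hi\partial_y$. From now on $p=3$, and
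$$g_c(y)=c^{\frac12}g(cy),\qquad\Lambda g=\tfrac12g+yg',\qquad\mathcal L=|D|+1-3Q^2,\qquad H=E+M.$$
We set $\nu=\int Q$ and $\kappa=2\nu^2/\pi$. Finally,
$$F_k(\vec x)=\sum_{i\leq k}f_i(\vec x)=\sum_{i\leq k<j}\frac{\sigma_i\sigma_j}{(x_i-x_j)^3},\qquad F_0=F_n=0.$$

\subsection{Outline of the proof}

\subsubsection{Formulation of the system}
The $i$-th soliton has a position $x_i$, a speed $1+\mu_i$ and an excess of mass $b_i$. Since $M(Q_c)$ does not depend on $c$, the excess of mass is an independent unknown. The effective system is
\begin{equation}\label{ODE}
\dot{\vec x}=\vec\mu,\qquad A\dot{\vec\mu}=-\frac8{\nu^2}\vec b,\qquad\dot{\vec b}=\kappa\vec f(\vec x).
\end{equation}
It has a solution with $\vec x=\vec\alpha t^{3/4}$ exactly when \eqref{alg} holds.

\subsubsection{Modulation estimates}
We derive \eqref{ODE} from localized conservation laws, without building a refined approximate solution. Here we follow the idea of Jendrej \cite{J} and Jendrej-Lawrie \cite{JL}, who use localized momenta as parameters and bound the remainder by energy conservation. The third equation of \eqref{ODE} comes from the local mass. Because $Q$ decays only algebraically, the a priori bound on the flux of radiation between two solitons is as large as the force. We control this flux by the local energy, which is quadratically small.

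The second equation comes from a localized version of $\int u$. Functionals of this kind go back to Martel-Merle \cite{MM}. To define it we prove that the solution is integrable to the left of the solitons, by a monotonicity argument in the spirit of Kenig-Martel \cite{KM}.

\subsubsection{Existence}
We solve \eqref{alg} for every $n\geq3$ by a degree argument. The solution of \eqref{CP} is then obtained by the backward compactness method of Merle \cite{Me} and Martel \cite{Ma}, with a topological choice of data as in \cite{CMM}.

\subsubsection{Non-existence of two-solitons}
The modulation estimates need no rate of convergence, so they apply to any two-soliton. We show that the excess of mass is comparable to a monotone integrable function. For equal signs this forces $x_1-x_2\lesssim t^{2/3}$, which contradicts the integrability. For opposite signs it forces $x_1-x_2$ to stay bounded.

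\section{Properties of the ground state and of the flow}

\subsection{Known results}
The following facts are proved in \cite{FL} and \cite[Section 2.1]{MP}.

\begin{proposition}\label{PQ}
The ground state is smooth, $Q\sim\langle y\rangle^{-2}$, and $|Q^{(k)}|\lesssim_k\langle y\rangle^{-2-k}$. We have $|\Hi Q|\lesssim\langle y\rangle^{-1}$, $E(Q)=0$, $\mathcal L\Lambda Q=-Q$ and $(Q,\Lambda Q)=0$. There is $\lambda_0>0$ such that for all $g\in\h$,
\begin{equation}\label{coer}
(\mathcal Lg,g)\geq\lambda_0\|g\|_{\h}^2-\lambda_0^{-1}\big[(g,Q)^2+(g,\Lambda Q)^2+(g,Q')^2\big].
\end{equation}
\end{proposition}

In particular $H(Q_c)=H(Q)$ for all $c>0$. Note also that $\int\Lambda Q=-\nu/2$.

\begin{proposition}[\cite{KT,CK}, see also {\cite[Section 2]{MP}}]\label{Pflow}\leavevmode
\begin{enumerate}
\item For $s\geq\frac12$, equation \eqref{CP} is locally well-posed in $H^s$, with a time of existence depending only on the $\h$ norm of the data. The flow is locally Lipschitz and conserves $M$ and $E$.
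\item Let $u_j$ be solutions on $[t_0,t_1]$, uniformly bounded in $\h$, with $u_j(t_0)\rightharpoonup u_0$ in $\h$. Then the solution $u$ with $u(t_0)=u_0$ exists on $[t_0,t_1]$, and $u_j(t)\rightharpoonup u(t)$ in $\h$ for every $t\in[t_0,t_1]$.
\end{enumerate}
\end{proposition}

By a solution we always mean one given by (1). On a compact time interval it is a limit in $\mathcal C_t\h$ of $H^\infty$ solutions.

\subsection{Localization identities}
Fix $\rho_0\in C_c^\infty((-1,1))$ with $\rho_0\geq0$ and $\int\rho_0^2=1$. The \emph{cut} of center $a$ and width $\ell$ is the pair
$$\rho(y)=\ell^{-\frac12}\rho_0\Big(\frac{y-a}\ell\Big),\qquad\phi(y)=\int_{-\infty}^y\rho^2.$$
We associate with it the symmetric kernels
$$K(x,y)=\frac1{(x-y)^2}\bigg[\frac{\phi(x)-\phi(y)}{x-y}-\rho(x)\rho(y)\bigg],\qquad\widetilde K(x,y)=\frac{(\rho(x)-\rho(y))^2}{(x-y)^2}.$$
We abbreviate $K[g]=\iint K(x,y)g(x)g(y)\,\dd x\dd y$, and likewise for $\widetilde K$. The next lemma is a variant of computations in \cite{KM}.

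\begin{lemma}\label{Lid}
For $g\in H^2$ we have
\begin{align}
\int\rho^2g|D|g&=\big\|\D(\rho g)\big\|^2-\frac1{2\pi}\widetilde K[g],\label{id1}\\
\int\phi g\,\partial_y|D|g&=-\big\|\D(\rho g)\big\|^2+\frac1\pi K[g].\label{id2}
\end{align}
Identity \eqref{id1} holds for any bounded Lipschitz function $\rho$.

Both kernels vanish if $x,y$ lie on the same side of $(a-\ell,a+\ell)$. If they lie on opposite sides, then $K=|x-y|^{-3}$ and $\widetilde K=0$. As operators, both kernels have norm $O(\ell^{-2})$ from $L^2$ to $L^2$, and $O(\ell^{-5/2})$ from $L^1$ to $L^2$.
\end{lemma}

\begin{proof}
By density, we may take $g$ in the Schwartz class. Identity \eqref{id1} follows from the formula
$$(g_1,|D|g_2)=\frac1{2\pi}\iint\frac{(g_1(x)-g_1(y))(g_2(x)-g_2(y))}{(x-y)^2}\,\dd x\dd y.$$
The left side of \eqref{id2} equals $-\int\rho^2g|D|g-\int\phi g'\Hi g'$. Symmetrizing and integrating by parts,
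$$\int\phi g'\Hi g'=\frac1{2\pi}\iint\bigg[\frac{\rho^2(x)+\rho^2(y)}{(x-y)^2}-2\frac{\phi(x)-\phi(y)}{(x-y)^3}\bigg]g(x)g(y)\,\dd x\dd y.$$
With \eqref{id1} this gives \eqref{id2}. Taylor's formula gives $|K|+|\widetilde K|\lesssim\ell^{-1}(\ell+|x-y|)^{-2}$, which implies the operator bounds. The remaining statements are read off from the definitions.
\end{proof}

\section{Modulation argument}\label{S3}

\subsection{Geometrical decomposition}
Let $w(t,y)=u(t,y+t)$. Then \eqref{CP} becomes
\begin{equation}\label{eqw}
\partial_tw=\partial_yG(w),\qquad G(w)=H'(w)=|D|w+w-w^3.
\end{equation}
Fix $n\geq2$ and the signs. For parameters $\vec x,\vec\mu$ we write
$$c_i=1+\mu_i,\qquad R_i=Q_{c_i}(\cdot-x_i),\qquad Z_i=(\Lambda Q)_{c_i}(\cdot-x_i),\qquad R=\sum_i\sigma_iR_i.$$
Suppose that $w(t)$ is $\omega$-close in $\h$ to some $\sum\sigma_iQ(\cdot-y_i)$ with $y_i-y_{i+1}\geq1/\omega$, where $\omega$ is small. The matrix of scalar products of $\Lambda Q$ and $Q'$ is invertible. So the implicit function theorem gives unique parameters with $|\vec\mu|+|\vec x-\vec y|\lesssim\omega$ such that
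\begin{equation}\label{GD}
w=R+\e,\qquad(\e,Z_i)=(\e,\partial_yR_i)=0\quad(1\leq i\leq n).
\end{equation}
They depend continuously on $w(t)\in\h$, and they are $C^1$ in time along a solution. This is standard; see \cite[Section 2]{MP}. We set
$$d=\min_i(x_i-x_{i+1}),\qquad\delta=\|\e\|_{\h}+\frac1d,\qquad b_i=\sigma_i(\e,R_i).$$

In the rest of this section $w$ is a solution satisfying \eqref{GD} on an interval $I$, with
\begin{equation}\label{stand}
x_1-x_n\leq C_0d,\qquad|\vec\mu|+\delta\leq\omega_0.
\end{equation}
The constant $C_0$ is fixed, and $\omega_0=\omega_0(n,C_0)$ is small. Implicit constants depend on $n$ and $C_0$.

\subsection{Modulation and energy estimates}
The equation of $Q$ gives $G(R_i)=-\mu_iR_i$. Also $\|R^3-\sum\sigma_iR_i^3\|\lesssim d^{-2}$. Therefore, with $\mathcal L_R=|D|+1-3R^2$,
\begin{equation}\label{G}
G(w)=-\sum_i\sigma_i\mu_iR_i+\mathcal L_R\e+O_{L^2}(\delta^2).
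\end{equation}

\begin{lemma}\label{Lmod}
There is $\lambda>0$ such that, on $I$,
\begin{gather}
|\dot{\vec\mu}|+|\dot{\vec x}-\vec\mu|\lesssim\delta,\label{mod}\\
\big|H(w)-nH(Q)+\vec\mu\cdot\vec b\,\big|\lesssim\delta^2,\label{en1}\\
\lambda\|\e\|_{\h}^2-\sum_{i<j}\sigma_i\sigma_j\!\int R_i^3R_j\leq H(w)-nH(Q)+\vec\mu\cdot\vec b+C|\vec b|^2+C(|\vec\mu|+\delta)\delta^2.\label{en2}
\end{gather}
Moreover, $\int R_i^3R_j\sim d^{-2}$ for $i\neq j$.
\end{lemma}

\begin{proof}
By \eqref{eqw} and \eqref{G},
$$\partial_t\e=\partial_y\big(\mathcal L_R\e+O_{L^2}(\delta^2)\big)-\sum_i\sigma_i\Big[\frac{\dot\mu_i}{c_i}Z_i-(\dot x_i-\mu_i)\partial_yR_i\Big].$$
Differentiating the orthogonality conditions gives a linear system for the quantities $\dot\mu_i$ and $\dot x_i-\mu_i$. Its matrix is close to a fixed invertible diagonal matrix, and its right side is $O(\delta)$. This proves \eqref{mod}.

The last statement follows from $Q\sim\langle y\rangle^{-2}$. Using $(|D|+1)R_j=R_j^3-\mu_jR_j$, we find
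$$H(R)=nH(Q)-\sum_{i<j}\sigma_i\sigma_j\int R_i^3R_j+O(|\vec\mu|d^{-2}+d^{-4}).$$
By Taylor's formula and \eqref{G} with $\e=0$,
$$H(w)=H(R)-\vec\mu\cdot\vec b+\tfrac12(\mathcal L_R\e,\e)+O(\delta^3).$$
This gives \eqref{en1}.

Choose $\chi_i$ with $\sum\chi_i^2=1$, $|\chi_i'|\lesssim1/d$, and $\chi_i=1$ on $|y-x_i|\leq d/4$. Apply \eqref{id1} with $\rho=\chi_i$. The kernel is $O((d+|x-y|)^{-2})$, so
$$\sum_i\|\chi_i\e\|_{\h}^2=\|\e\|_{\h}^2+O(\|\e\|^2/d).$$
Now apply \eqref{coer} to each $(\chi_i\e)(\cdot+x_i)$ and use \eqref{GD}. For $\omega_0$ small we get $(\mathcal L_R\e,\e)\geq\frac{\lambda_0}2\|\e\|_{\h}^2-C|\vec b|^2$, which gives \eqref{en2}.
\end{proof}

\subsection{Local mass and local energy}
A cut with $C^1$ center $a(t)$ and width $\ell(t)$ is \emph{admissible} if
$$\ell\geq\ell_0,\qquad|x_i-a|\geq2\ell\ \text{ for all }i,\qquad|\dot a|+|\dot\ell|\leq\tfrac14,$$
where $\ell_0$ is a large constant. Note that $|\partial_t\phi|\leq(|\dot a|+|\dot\ell|)\rho^2$.

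\begin{lemma}\label{Lmass}
For an admissible cut, there is $\theta(t)\in[\frac14,1]$ such that
\begin{equation}\label{mass}
\frac{\dd}{\dd t}\frac12\int\phi w^2=-\theta\|\rho w\|_{\h}^2+\frac1\pi K[w].
\end{equation}
\end{lemma}

\begin{proof}
For smooth solutions, \eqref{id2} shows that the left side equals
$$-\big\|\D(\rho w)\big\|^2-\frac12\int(\rho^2-\partial_t\phi)w^2+\frac34\int\rho^2w^4+\frac1\pi K[w].$$
Every term is continuous on $\h$, so the identity extends to all solutions. It remains to note that
$$\int\rho^2w^4\leq\|w\|_{L^4({\rm supp}\,\rho)}^2\|\rho w\|_{L^4}^2\lesssim(\omega_0+\ell_0^{-7/4})^2\|\rho w\|_{\h}^2.\qedhere$$
\end{proof}

For $1\leq k<n$, let $(\rho_k,\phi_k)$ be the cut of center $\frac12(x_k+x_{k+1})$ and width $\frac14(x_k-x_{k+1})\sim d$. By \eqref{mod} it is admissible, and $|\partial_t\phi_k|\lesssim\omega_0\rho_k^2$. Set $\phi_0=0$, $\phi_n=1$, and
$$P_k=\frac12\int\phi_kw^2-kM(Q),\qquad H_k=\int\phi_k\Big(\frac12w|D|w+\frac12w^2-\frac14w^4\Big)-kH(Q).$$
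Here $\int\phi_kw|D|w$ means $(\D(\phi_kw),\D w)$. The quantities $P_0$ and $P_n$ are constant in time.

\begin{proposition}\label{Pflux}
For $0\leq k\leq n$ we have
\begin{equation}\label{PH}
P_k=\sum_{i\leq k}b_i+O(\delta^2),\qquad|H_k|\lesssim|\vec\mu||\vec b|+\delta^2.
\end{equation}
For $1\leq k<n$ and $t_1<t_2$ in $I$,
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\big|\dot P_k-\kappa F_k(\vec x)\big|\,\dd t\leq4\big[H_k(t_1)-H_k(t_2)\big]+C\int_{t_1}^{t_2}\E\,\dd t,
\end{equation}
where
$$\E=|\vec\mu|d^{-3}+d^{-\frac32}\delta^2+d^{-1}\delta^6.$$
\end{proposition}

\begin{proof}
We omit the index $k$ on $\phi$ and $\rho$, and write $\ell$ for the width.

\noindent\textbf{Step 1:} Proof of \eqref{PH}.
Insert $w=R+\e$. The functions $R_i$ and $|D|R_i=R_i^3-c_iR_i$ are $O(\langle y-x_i\rangle^{-2})$. So the terms without $\e$ contribute $O(d^{-2})$ to $P_k$ and $H_k$. Next,
$$\phi R=\sum_{i\leq k}\sigma_iR_i+O_{H^1}(d^{-3/2}),\qquad\phi|D|R=\sum_{i\leq k}\sigma_i|D|R_i+O_{L^2}(d^{-3/2}).$$
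Hence, up to $O(d^{-3/2}\|\e\|)$, the terms linear in $\e$ are $\sum_{i\leq k}b_i$ in $P_k$, and $\sum_{i\leq k}\sigma_i(G(R_i),\e)=-\sum_{i\leq k}\mu_ib_i$ in $H_k$. The other terms are $O(\|\e\|_{\h}^2)$.

\noindent\textbf{Step 2:} The force.
Let $R_i^\flat=R_i\mathbf 1_{|y-x_i|\leq\ell}$ and $R^\flat=\sum\sigma_iR_i^\flat$. Then $\|w-R^\flat\|\lesssim\delta$ and $\|R^\flat\|_{L^1}\lesssim1$. By Lemma \ref{Lid}, replacing $w$ by $R^\flat$ in $K[w]$ or $\widetilde K[w]$ costs
$$O(d^{-5/2}\delta+d^{-2}\delta^2)=O(d^{-3/2}\delta^2).$$
Since $R^\flat$ vanishes on $(a-\ell,a+\ell)$, we have $\widetilde K[R^\flat]=0$ and
$$\frac1\pi K[R^\flat]=\frac2\pi\sum_{i\leq k<j}\sigma_i\sigma_j\iint\frac{R_i^\flat(x)R_j^\flat(y)}{(x-y)^3}=\kappa F_k(\vec x)+O(|\vec\mu|d^{-3}+d^{-4}\log d).$$
With Lemma \ref{Lmass} we conclude that
\begin{equation}\label{flux1}
|\widetilde K[w]|\lesssim\E,\qquad\big|\dot P_k-\kappa F_k(\vec x)\big|\leq\|\rho w\|_{\h}^2+C\E.
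\end{equation}

\noindent\textbf{Step 3:} The flux of energy.
We claim that
\begin{equation}\label{flux2}
\frac14\int_{t_1}^{t_2}\|\rho w\|_{\h}^2\,\dd t\leq H_k(t_1)-H_k(t_2)+C\int_{t_1}^{t_2}\E\,\dd t.
\end{equation}
Together with \eqref{flux1}, this gives \eqref{flux}. The argument will not use the orthogonality conditions. We may therefore keep $R$ and $\phi$ fixed, and approximate $w$ by smooth solutions.

Write $G=G(w)$. We have
$$\dot H_k=\int\partial_t\phi\Big(\frac12w|D|w+\frac12w^2-\frac14w^4\Big)+\Big(\partial_yG,\ \phi G+\frac12[|D|,\phi]w\Big).$$
Since $[|D|,\phi]w=\rho^2\Hi w+\partial_y[\Hi,\phi]w$, the second term equals
\begin{equation}\label{three}
-\frac12\int\rho^2G(G+|D|w)-\int\rho\rho'G\,\Hi w-\frac12(G,\mathcal Tw),\qquad\mathcal T=\partial_y^2[\Hi,\phi].
\end{equation}
Let $g_1=\rho|D|w$, $g_2=\rho w$ and $g_3=\rho w^3$, so that $\rho G=g_1+g_2-g_3$. Put $\Sigma=\|g_1\|+\|g_2\|+\|g_3\|$. We have $\|g_3\|^2\lesssim d^{-1}\delta^6\leq\E$, and the term with $\partial_t\phi$ is $O(\omega_0\Sigma^2)$.

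The first term of \eqref{three} is
$$-\|g_1\|^2-\tfrac32(g_1,g_2)-\tfrac12\|g_2\|^2+O(\|g_3\|\Sigma).$$
By \eqref{id1} and \eqref{flux1}, $(g_1,g_2)=\|\D g_2\|^2+O(\E)$.

Since $|\Hi Q|\lesssim\langle y\rangle^{-1}$, we have $\|\rho'\Hi w\|\lesssim d^{-3/2}(\|\e\|+d^{-1/2})\lesssim d^{-1}\delta$. So the second term of \eqref{three} is $O(\E^{1/2}\Sigma)$.

For the third term we use the smoothing property of $[\Hi,\phi]$ (compare \cite{DMP}). In Fourier variables its kernel is a multiple of $({\rm sgn}\,\xi-{\rm sgn}\,\eta)\widehat\phi(\xi-\eta)$, which is supported where $|\xi|\leq|\xi-\eta|$. We also have $|\widehat{\phi''}(\xi)|\lesssim d^{-1}\langle d\xi\rangle^{-10}$ and $|\widehat R|\lesssim1$. Therefore
$$|\widehat{\mathcal Tw}(\xi)|\lesssim\int_{|\xi-\eta|\geq|\xi|}|\widehat{\phi''}(\xi-\eta)||\widehat w(\eta)|\,\dd\eta\lesssim(d^{-2}+d^{-3/2}\delta)\langle d\xi\rangle^{-4}.$$
It follows that $\|\mathcal Tw\|_{L^\infty}\lesssim d^{-3}+d^{-5/2}\delta$ and $\|\mathcal Tw\|_{H^1}\lesssim d^{-5/2}+d^{-2}\delta$. By \eqref{G}, $G=O_{L^1}(|\vec\mu|)+O_{H^{-1/2}}(\delta)$. Hence $|(G,\mathcal Tw)|\lesssim\E$.

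Adding these bounds and using Young's inequality, we get $\dot H_k\leq-\frac14\|\rho w\|_{\h}^2+C\E$. This proves \eqref{flux2}.
\end{proof}

\subsection{The law of the scaling parameters}
From now on we also assume that one of the following conditions holds:
\begin{itemize}
\item[(A)] $I=[t_1,T]$, and $\|w(T)\|_{L^2(y<x_n(T)-r)}\leq C_0/r$ for all $r\geq1$;
\item[(B)] $I=[t_1,+\infty)$, and $\|\e(t)\|\to0$ as $t\to+\infty$.
\end{itemize}

\begin{lemma}\label{Lleft}
For all $t\in I$ and $r\geq1$, we have $\|\e(t)\|_{L^1(y<x_n(t)-r)}\lesssim r^{-1/2}$.
\end{lemma}

\begin{proof}
Let $N(t,r)=\|w(t)\|_{L^2(y<x_n(t)-r)}$ and $\overline N(r)=\sup_{t\in I}N(t,r)$. The function $\overline N$ is bounded and non-increasing.

Fix $t\in I$ and $r\geq\ell_0$. For $s\geq t$, consider the admissible cut with
$$\ell(s)=r+\frac{s-t}{20},\qquad a(s)=x_n(s)-3\ell(s).$$
Its kernel $K$ vanishes when both variables exceed $x_n-2\ell$. So $|K[w(s)]|\lesssim\ell(s)^{-2}\overline N(2r)$. By Lemma \ref{Lmass} and the conservation of mass,
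$$\frac{\dd}{\dd s}\int(1-\phi)w^2\geq-C\ell(s)^{-2}\overline N(2r).$$
Hence, for every $t'\geq t$ in $I$,
$$N(t,4r)^2\leq N(t',2\ell(t'))^2+Cr^{-1}\overline N(2r).$$
In case (A) take $t'=T$. In case (B) let $t'\to+\infty$, so that the first term on the right tends to $0$. In both cases
$$\overline N(4r)^2\lesssim r^{-2}+r^{-1}\overline N(2r).$$
The numbers $\eta_j=2^j\overline N(2^j)$ thus satisfy $\eta_{j+1}^2\leq C(1+\eta_j)$ for large $j$, so they are bounded. This means $\overline N(r)\lesssim1/r$. We conclude by the Cauchy-Schwarz inequality on dyadic intervals and the decay of $R$.
\end{proof}

Let $X(y)=-\frac2\nu\int_y^{+\infty}\Lambda Q$. Then
$$X(y)+X(-y)=1,\qquad|X(y)-\mathbf 1_{y<0}|\lesssim\langle y\rangle^{-1}.$$
Set $X_i(y)=X(c_i(y-x_i))$. By Lemma \ref{Lleft} the integral $\int wX_i$ converges absolutely, and we define
$$J_i=-\frac{4\sigma_i}\nu\bigg[\int wX_i-\nu\Big(\frac{\sigma_i}2+\sum_{j>i}\sigma_j\Big)\bigg],\qquad m_i=2(1-c_i^{-1/2})=\mu_i+O(\mu_i^2).$$

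\begin{proposition}\label{PJ}
The functions $J_i$ are $C^1$ on $I$, and
\begin{gather}
\dot J_i=-\frac8{\nu^2}c_i^{3/2}b_i+O(\delta^2),\label{J1}\\
|\vec J-A\vec m|\lesssim\sqrt d\,\delta,\qquad|J_n-m_n|\lesssim\sqrt\delta.\label{J2}
\end{gather}
\end{proposition}

\begin{proof}
We have
$$\partial_yX_i=\frac2\nu c_i^{1/2}Z_i,\qquad\partial_tX_i=\Big(\frac{\dot\mu_i}{c_i}(y-x_i)-\dot x_i\Big)\partial_yX_i\in L^2.$$
We claim that
$$\frac{\dd}{\dd t}\int wX_i=-(G(w),\partial_yX_i)+(w,\partial_tX_i).$$
To see this, test \eqref{eqw} against $\chi(y/r)X_i$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Integrate in time and let $r\to+\infty$. The extra term is $O(\|r^{-1}\chi'(\cdot/r)X_i\|_{H^1})=O(r^{-1/2})$.

By scaling, $(|D|+c_i-3R_i^2)Z_i=-c_iR_i$. Hence $\mathcal L_RZ_i=-c_iR_i-\mu_iZ_i+O_{L^2}(d^{-2})$. We also have $(R_i,Z_i)=(\e,Z_i)=0$, and $(R_j,Z_i)=O(d^{-2})$ for $j\neq i$. So \eqref{G} gives
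$$(G(w),Z_i)=-c_i\sigma_ib_i+O(\delta^2).$$
The same relations give $(w,Z_i)=O(d^{-2})$. By parity $(R_i,(y-x_i)Z_i)=0$, so that $(w,(y-x_i)Z_i)=O(\|\e\|+1/d)$. With \eqref{mod} we get $(w,\partial_tX_i)=O(\delta^2)$, and \eqref{J1} follows.

Next, $\int R_j=\nu(1-m_j/2)$, and
$$\int R_iX_i=\frac12\int R_i,\qquad\int R_jX_i=\mathbf 1_{j>i}\int R_j+O(1/d)\quad(j\neq i).$$
Therefore $J_i-(A\vec m)_i=O(1/d+|\int\e X_i|)$. By Lemma \ref{Lleft}, for every $r\geq1$,
$$\Big|\int\e X_i\Big|\lesssim\|\e\|+\|\e\|_{L^1(y<x_i)}\lesssim(x_i-x_n+r)^{1/2}\delta+r^{-1/2}.$$
Take $r=1/\delta\leq d$. This gives both estimates in \eqref{J2}.
\end{proof}

\section{Existence of strongly interacting multi-solitons}

In this section $n\geq3$ and the signs are those of Theorem \ref{MT1}.

\subsection{The self-similar configuration}

\begin{lemma}\label{Lalg}
The system \eqref{alg} has a solution.
\end{lemma}

\begin{proof}
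By homogeneity it is enough to solve $A\vec\alpha=-\vec f(\vec\alpha)$. Let $N=2m+1$ be the odd integer such that $n\in\{N,N+1\}$. In this proof only, if $n$ is even we number the solitons from $0$ to $N$. Thus $(\sigma_1,\dots,\sigma_N)=(+,+,-,-,\dots)$ in both cases, and $\sigma_0=+1$ if $n$ is even.

Write $z_k=\alpha_k-\alpha_{k+1}$ and $F_k=F_k(\vec\alpha)$. If $n$ is odd, then $F_0=0$, and everything involving $\alpha_0$ or $z_0$ is to be omitted. Congruences are modulo $4$.

\noindent\textbf{Step 1:} Equations for the gaps.
Let $q_k=\sum_{i>k}\sigma_i$. Then $q_k=\cos(k\pi/2)$ for $0\leq k\leq N$, and $q_{-1}=2$ if $n$ is even. Since $\sum_if_i=0$, our system says that $F_k=\sum_{i>k}(A\vec\alpha)_i$ for all $k$. The coefficient of $\alpha_j$ in this sum, for $j>k$, is $(q_k-q_j)^2-(q_k-q_{j-1})^2$. Summation by parts turns the system into
$$F_k=\alpha_Nq_k^2+\sum_{k<l<N}z_l(q_k-q_l)^2.$$
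Here $0\leq k\leq2m$, and for even $n$ also $k=-1$, with $F_{-1}=0$. The equation with $k=0$ determines $\alpha_N$ from the gaps.

To eliminate $\alpha_N$, let the index $l$ range over $\{1,\dots,2m\}$ and set
$$\beta=\sum_{l\equiv2}z_l,\qquad\beta'=\sum_{l\equiv0}z_l,\qquad\widehat F_k=\begin{cases}F_k,&k\text{ odd},\\F_0-F_k,&k\text{ even},\end{cases}$$
$$B_k=\begin{cases}\sum_{l>k,\ l\text{ even}}z_l,&k\text{ odd},\\[2pt]\sum_{l<k,\ l\text{ odd}}z_l+4\sum_{l\leq k,\ l\equiv2}z_l,&k\equiv0,\\[2pt]\sum_{l<k,\ l\text{ odd}}z_l+4\beta-4\sum_{l>k,\ l\equiv0}z_l,&k\equiv2.\end{cases}$$
The remaining equations become
\begin{equation}\label{gap}
\widehat F_k=B_k\quad(1\leq k\leq2m),\qquad z_0=7\beta-\beta'-4F_0.
\end{equation}
We must solve them with positive gaps.

\noindent\textbf{Step 2:} Bounds on the forces when $z_0\geq2$.
Let $q(x)=\sum_{\alpha_i<x}\sigma_i$, which equals $q_k$ on the $k$-th gap. We have
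$$(\alpha_i-\alpha_j)^{-3}=12\int_{x>\alpha_i}\int_{y<\alpha_j}(x-y)^{-5}\,\dd y\dd x\qquad(i<j).$$
Summing over $i\leq k<j$ gives
$$F_k=12\int_{x>\alpha_k}\int_{y<\alpha_{k+1}}\frac{(q(x)-q_k)(q_k-q(y))}{(x-y)^5}\,\dd y\dd x.$$
Here $|q|\leq1$, except that $q=2$ to the right of $\alpha_0$. Since $q_0=1$ and $q_2=-1$, we deduce
\begin{equation}\label{Fa}
0\leq F_0\leq2z_0^{-3}\leq\tfrac14,\qquad\widehat F_2\geq0,\qquad|F_k|\lesssim z_k^{-3}.
\end{equation}
If $k$ is odd, then $q_k=0$ and $\int_{y<\alpha_{k+1}}|q|=B_k$. Integrating first in $x$, we obtain $|F_k|\leq3B_k(z_k^{-4}+(z_k+2)^{-4})$. Since $3((3/4)^4+(3/10)^4)<1$,
\begin{equation}\label{Fb}
k\text{ odd and }z_k\geq\tfrac43\quad\Longrightarrow\quad\widehat F_k<B_k.
\end{equation}

Finally, suppose that the smallest of all the gaps is $z_k=z_*$, with $k\geq1$. In the sum defining $F_k$ there are at most $r$ pairs with $j-i=r$, and each is at distance at least $rz_*$. The pair with $r=1$ contributes $z_*^{-3}$ to $\widehat F_k$. If $k$ is even, the pairs with $r=2$ also contribute positively. Since $\sum_{r\geq2}r^{-2}<\frac23$ and $\sum_{r\geq3}r^{-2}<\frac25$,
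\begin{equation}\label{Fc}
\widehat F_k\geq\tfrac13z_*^{-3}\ \text{ in all cases},\qquad\widehat F_k\geq\tfrac35z_*^{-3}\ \text{ if $k$ is even}.
\end{equation}

\noindent\textbf{Step 3:} A degree argument.
For $\theta\in[0,1]$, consider the system
\begin{equation}\label{hom}
\begin{cases}\theta\widehat F_k+(1-\theta)z_k^{-3}=\theta B_k+(1-\theta)z_k,\qquad1\leq k\leq2m,\\z_0=2+\theta\max(7\beta-\beta'-4F_0-2,\,0),\end{cases}
\end{equation}
in the open set $\{z_0>1,\ z_1,\dots,z_{2m}>0\}$. We claim that its solutions lie in a compact subset independent of $\theta$. Every solution has $z_0\geq2$. By \eqref{Fb}, it also has $z_k<\frac43$ for odd $k$.

Suppose that $z=(z_1,\dots,z_{2m})$ is unbounded along a sequence of solutions. We may assume that $|z|\to\infty$, $z/|z|\to\bar z$ and $\theta\to\bar\theta$. Let $k$ be the largest index with $\bar z_k>0$; it is even. By \eqref{Fa}, the left side of the $k$-th equation is bounded. Dividing by $|z|$, we get
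$$4\bar\theta\sum_{l\leq k,\ l\equiv2}\bar z_l+(1-\bar\theta)\bar z_k=0.$$
So $\bar\theta=1$, and $\bar z_l=0$ for all $l\equiv2$. The right side of the equation of index $2$, divided by $|z|$, then tends to $-4\sum_{l\equiv0}\bar z_l<0$. But its left side is non-negative by \eqref{Fa}, a contradiction.

Thus $z$ is bounded, and so is $z_0$. The smallest gap has an index $k\geq1$, since $z_1<z_0$. By \eqref{Fc}, the $k$-th equation gives $\frac13z_*^{-3}\leq C$. This proves the claim.

For $\theta=0$ the only solution is $z_0=2$, $z_1=\dots=z_{2m}=1$, and it is non-degenerate. By homotopy invariance of the Brouwer degree, \eqref{hom} has a solution for $\theta=1$. If $n$ is odd, the proof is complete.

\noindent\textbf{Step 4:} The case of even $n$.
We show that this solution satisfies $7\beta-\beta'>3$. Since $4F_0\leq1$, it then solves \eqref{gap}.

Suppose that $7\beta-\beta'\leq3$. From $0\leq B_2=z_1+4(\beta-\beta')$ we get $\beta'\leq\beta+\frac13$. Hence $\beta\leq\frac59$ and $\beta'\leq\frac89$. Let $z_*=z_k$ be the smallest gap. Since $\beta$ is a sum of at least $m/2$ gaps, $z_*\leq\min(\frac59,\frac{10}{9m})$. We use \eqref{Fc} and $\widehat F_k=B_k$ in each of the following cases, which cover all possibilities.
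\begin{itemize}
\item If $k$ is odd, then $\frac13(\frac95)^3\leq\beta+\beta'\leq\frac{13}9$. This is false.
\item If $k=2$, then $4(\beta-\beta')\geq\frac35(\frac95)^3-\frac43>2$. So $7\beta-\beta'>\frac72$, a contradiction.
\item If $k=4$ and $m=2$, then $\beta'=z_*\leq\beta$, so $\beta\leq\frac12$. We get $\frac{24}5\leq B_4\leq\frac83+2$. This is false.
\item If $k$ is even and $m\geq3$, then $\frac35(\frac{9m}{10})^3\leq\frac{4m}3+\frac{20}9$. This is false for $m\geq3$.\qedhere
\end{itemize}
\end{proof}

\subsection{Uniform backward estimate}
Fix a solution $\vec\alpha$ of \eqref{alg}.

\begin{proposition}\label{Pback}
There exist $t_0,C>0$ with the following property. For every $T>t_0$ there is a solution of \eqref{eqw} on $[t_0,T]$ which satisfies \eqref{GD} and
\begin{equation}\label{unif}
\|\e(t)\|_{\h}\leq Ct^{-\frac34},\qquad|\vec\mu(t)|\leq Ct^{-\frac14},\qquad|\vec x(t)-\vec\alpha t^{\frac34}|\leq Ct^{\frac23}.
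\end{equation}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1:} Auxiliary variables.
The matrix $A$ is triangular with unit diagonal, hence invertible. Along a solution satisfying \eqref{GD}, define $\vec\xi$ and $\vec\zeta$ by
$$\dot{\vec\xi}=\vec\zeta,\qquad\dot{\vec\zeta}=-\frac{16}\pi A^{-1}\vec f(\vec x),\qquad\vec\xi(T)=\vec\mu(T),\qquad\vec\zeta(T)=-\frac8{\nu^2}A^{-1}\vec b(T).$$
Set
$$Y=\Big(t^{-\frac34}\vec x-\vec\alpha,\ \ t^{\frac14}\vec\xi-\tfrac34\vec\alpha,\ \ t^{\frac54}\vec\zeta+\tfrac3{16}\vec\alpha\Big)\in\mathbb R^{3n}.$$
As long as $Y$ is small, \eqref{alg} gives
\begin{equation}\label{Y}
t\dot Y=\mathcal MY+O\big(|Y|^2+t^{\frac14}|\dot{\vec x}-\vec\xi|\big),
\end{equation}
where $\mathcal M$ is the constant matrix defined by
$$\mathcal MY=\Big(Y_2-\tfrac34Y_1,\ \ Y_3+\tfrac14Y_2,\ \ \tfrac54Y_3-\tfrac{16}\pi A^{-1}D\vec f(\vec\alpha)Y_1\Big).$$
Choose $\gamma\in(\frac1{12},\frac18)$ such that $\mathcal M+\gamma$ has no eigenvalue on the imaginary axis. Then there are an invariant splitting $\mathbb R^{3n}=E_+\oplus E_-$, scalar products on $E_\pm$, and $\lambda_1>0$ such that
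$$\pm\langle(\mathcal M+\gamma)W_\pm,W_\pm\rangle\geq\lambda_1|W_\pm|^2\qquad\text{for }W_\pm\in E_\pm.$$
We write $t^\gamma Y=W_++W_-$.

\noindent\textbf{Step 2:} The data and the bootstrap assumptions.
Let $\mathbb B$ be the closed unit ball of $E_-$. For $W^{\rm in}\in\mathbb B$, the conditions $W_+(T)=0$ and $W_-(T)=W^{\rm in}$ determine $\vec x(T)$, $\vec\mu(T)$ and $\vec b(T)$. Let $\e(T)$ be the unique linear combination of the functions $R_i,Z_i,\partial_yR_i$ which satisfies \eqref{GD} and $\sigma_i(\e(T),R_i)=b_i(T)$. It exists because $Q,\Lambda Q,Q'$ are orthogonal, so that the Gram matrix is almost diagonal.

The data $w(T)=R+\e(T)$ depends continuously on $W^{\rm in}$. It satisfies $\|\e(T)\|_{\h}\lesssim T^{-5/4}$ and $|w(T,y)|\lesssim\sum_i\langle y-x_i\rangle^{-2}$, so condition (A) holds. By \eqref{en1} and the conservation of $H$,
\begin{equation}\label{HT}
|H(w)-nH(Q)|\lesssim T^{-3/2}.
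\end{equation}

Let $C_*$ be a large constant, to be fixed before $t_0$. Let $\tau=\tau(W^{\rm in})\in[t_0,T]$ be the smallest time such that, on $[\tau,T]$, the solution exists and satisfies \eqref{GD} and
\begin{gather}
|W_+|\leq1,\qquad|W_-|\leq1,\label{B1}\\
t^{\frac34}\|\e\|_{\h}+t^{\frac14}|\vec\mu|+t^{\frac54}|\vec b|\leq C_*.\label{B2}
\end{gather}
For $t_0$ large we have $d\sim t^{3/4}$ on $[\tau,T]$. So \eqref{stand} holds and Section \ref{S3} applies. In what follows, the constants in $O_*$ may depend on $C_*$. No other constant does.

\noindent\textbf{Step 3:} Improvement of \eqref{B2}.
On $[\tau,T]$ we have $\delta=O_*(t^{-3/4})$, $\E=O_*(t^{-5/2})$ and $H_k=O_*(t^{-3/2})$. Proposition \ref{Pflux} gives
$$P_k(t)=P_k(T)-\kappa\int_t^TF_k(\vec x)\,\dd s+O_*(t^{-3/2}).$$
This also holds for $k=0$ and $k=n$. Since $b_i=P_i-P_{i-1}+O(\delta^2)$ and $8\kappa/\nu^2=16/\pi$, we obtain
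\begin{equation}\label{bz}
-\frac8{\nu^2}\vec b=A\vec\zeta+O_*(t^{-3/2}).
\end{equation}
By \eqref{J1} and \eqref{bz}, $\dot{\vec J}=A\vec\zeta+O_*(t^{-3/2})$. By \eqref{J2}, $\vec J=A\vec\mu+O_*(t^{-3/8})$. Integrating from $t$ to $T$ and using \eqref{mod}, we get
\begin{equation}\label{mx}
|\vec\mu-\vec\xi|+|\dot{\vec x}-\vec\xi|=O_*(t^{-3/8}).
\end{equation}
Take $t_0$ large depending on $C_*$. Then \eqref{B1}, \eqref{bz} and \eqref{mx} give $|\vec b|\lesssim t^{-5/4}$ and $|\vec\mu|\lesssim t^{-1/4}$. Inserting these bounds and \eqref{HT} in \eqref{en2} gives $\|\e\|_{\h}\lesssim t^{-3/4}$. All these constants are independent of $C_*$. We fix $C_*$ so large that \eqref{B2} holds on $[\tau,T]$ with $C_*/2$ in place of $C_*$.

\noindent\textbf{Step 4:} A topological argument.
By \eqref{Y} and \eqref{mx}, on $[\tau,T]$,
$$\pm\frac t2\frac{\dd}{\dd t}|W_\pm|^2\geq\lambda_1|W_\pm|^2-O_*(t^{-\gamma}+t^{\gamma-\frac18}).$$
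For $t_0$ large, $|W_+|$ is therefore strictly increasing at any time when it equals $1$. Since $W_+(T)=0$, it follows that $|W_+|<1$ on $[\tau,T]$. In the same way, $|W_-|$ is strictly decreasing at any time when it equals $1$.

Suppose that $\tau>t_0$ for all $W^{\rm in}\in\mathbb B$. The solution and its decomposition extend to slightly earlier times. So we must have $|W_-(\tau)|=1$, which is already impossible if $E_-=\{0\}$. The exit is transversal, so $\tau$ is a continuous function of $W^{\rm in}$, and $\tau=T$ on $\partial\mathbb B$. Then $W^{\rm in}\mapsto W_-(\tau)$ is a continuous retraction of $\mathbb B$ onto $\partial\mathbb B$. This contradicts Brouwer's theorem.

Hence $\tau=t_0$ for some $W^{\rm in}$. Since $\frac34-\gamma<\frac23$, \eqref{B1} and \eqref{B2} give \eqref{unif}.
\end{proof}

\subsection{Construction of multi-soliton solutions}

\begin{proof}[Proof of Theorem \ref{MT1}]
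Let $w_j$ be the solutions given by Proposition \ref{Pback} for a sequence $T_j\to+\infty$. They are uniformly bounded in $\h$. By \eqref{mod} and \eqref{unif}, their parameters are uniformly Lipschitz and locally uniformly bounded. Along a subsequence, $w_j(t_0)$ converges weakly in $\h$, and the parameters converge locally uniformly to some $\vec x(t),\vec\mu(t)$.

By Proposition \ref{Pflow}, the solution $w$ starting from the weak limit exists on $[t_0,+\infty)$, and $w_j(t)\rightharpoonup w(t)$ for every $t\geq t_0$. By weak lower semicontinuity of the norm, \eqref{unif} holds for $\vec x$, $\vec\mu$ and $\e=w-R$. Since $\|Q_{1+\mu}-Q\|_{\h}\lesssim|\mu|$, the function $u(t,x)=w(t,x-t)$ has the required properties.
\end{proof}

\section{Non-existence of two-solitons}

Assume, for a contradiction, that a solution of \eqref{CP} satisfies \eqref{def} with $n=2$. For large $t$ we decompose $w$ as in \eqref{GD}. From now on $x_i$ denotes the modulation parameters. We have $\vec\mu\to0$ and $\delta\to0$, so \eqref{stand} and condition (B) hold. Letting $t\to+\infty$ in the conservation laws gives $M(w)=2M(Q)$ and $H(w)=2H(Q)$. We write
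$$\sigma=\sigma_1\sigma_2,\qquad z=x_1-x_2=d,\qquad v=\mu_1-\mu_2,\qquad P=P_1.$$
All statements below are for large $t$, and $o(\cdot)$ refers to $t\to+\infty$.

\subsection{Modulation estimates}
Since $P_2=0$, \eqref{PH} and \eqref{mod} give
\begin{equation}\label{n1}
b_1=P+O(\delta^2),\qquad b_2=-P+O(\delta^2),\qquad\dot z=v+O(\delta).
\end{equation}
In particular $\dot z\to0$, and $\vec\mu\cdot\vec b=vP+o(\delta^2)$. Lemma \ref{Lmod} then gives, for some $c>0$,
\begin{equation}\label{n2}
|vP|\lesssim\delta^2,\qquad c\delta^2\leq vP+CP^2+C(1+\sigma)z^{-2}.
\end{equation}
For $\sigma=-1$ we used here that $\int R_1^3R_2\gtrsim z^{-2}$. As a consequence,
\begin{equation}\label{n3}
\delta^2\leq o(|P|)+Cz^{-2}.
\end{equation}

\subsection{A monotonicity formula}

\begin{lemma}\label{Lh}
There is a positive, decreasing, integrable function $h$ such that
\begin{equation}\label{h}
P=-\sigma(1+o(1))h,\qquad\delta^2=o(h),\qquad h(t)\gtrsim\int_t^{+\infty}\frac{\dd s}{z^3(s)}.
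\end{equation}
Moreover, $th\to0$, $zh\to0$ and $\vec J\to0$.
\end{lemma}

\begin{proof}
Let $\Pi=P-4\sigma H_1$. This function is continuous and tends to $0$. Since $\sigma F_1=z^{-3}$, \eqref{flux} gives
\begin{equation}\label{Pi1}
\sigma\dot\Pi\geq\kappa z^{-3}-C\E
\end{equation}
in the sense of distributions. We shall bound $\E$ by $o(z^{-3})$ plus $\Pi$ times the derivative of a function that tends to $0$.

By \eqref{PH}, $\Pi=P+O(|\vec\mu||P|+\delta^2)$. With \eqref{n3} this yields
\begin{equation}\label{Pi2}
P=(1+o(1))\Pi+O(z^{-2}),\qquad\delta^2\leq o(|\Pi|)+Cz^{-2}.
\end{equation}
By \eqref{n1} and the first estimate in \eqref{n2},
$$\dot z\Pi=vP+O(\delta|P|)+o(\delta^2).$$
So the second estimate in \eqref{n2} and Young's inequality give
$$\frac c2\delta^2\leq\dot z\Pi+C\Pi^2+Cz^{-2}.$$
We also have $z^{-1}\delta^6\leq\delta^4\lesssim\Pi^2+z^{-4}$. Inserting these two bounds in $\E$, we get from \eqref{Pi1}
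$$\sigma\dot\Pi\geq\tfrac34\kappa z^{-3}-C_1z^{-3/2}\dot z\,\Pi-C_2\Pi^2$$
for some constants $C_1,C_2>0$.

Next, by \eqref{J1}, \eqref{n1} and \eqref{Pi2},
\begin{equation}\label{Pi3}
\dot J_2=\frac8{\nu^2}(1+o(1))\Pi+O(z^{-2}).
\end{equation}
Hence $C_2\Pi^2\leq C_3\Pi\dot J_2+Cz^{-4}$ for some constant $C_3>0$. Let
$$\Gamma=C_3J_2-2C_1z^{-1/2}.$$
This function is $C^1$, and it tends to $0$ by the second estimate in \eqref{J2}. We have shown that
$$\sigma\dot\Pi+\Pi\dot\Gamma\geq\tfrac12\kappa z^{-3}.$$
Therefore $h=-\sigma\Pi e^{\sigma\Gamma}$ satisfies $\dot h\leq-\frac14\kappa z^{-3}$, and $h\to0$. So $h$ is decreasing and $h(t)\geq\frac\kappa4\int_t^{+\infty}z^{-3}$.

Since $\dot z\to0$, we have $z^{-2}(t)=o\big(\int_t^{+\infty}z^{-3}\big)$, that is, $z^{-2}=o(h)$. Now \eqref{Pi2} gives the first two estimates in \eqref{h}. By \eqref{Pi3}, $\dot J_2=-\frac{8\sigma}{\nu^2}(1+o(1))h$. As $J_2$ converges, $h$ is integrable. Being decreasing, it satisfies $th\to0$. Since $z\lesssim t$, we get $zh\to0$, hence $z\delta^2\to0$. Then $\vec J\to0$ by \eqref{J2}.
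\end{proof}

\subsection{End of the proof of Theorem \ref{MT2}}
We shall use that $m_1-m_2=(1+o(1))v$.

\noindent\textbf{Case 1:} $\sigma=1$.
Here $P=-(1+o(1))h$. By \eqref{J1}, \eqref{n1} and \eqref{h}, we have $\dot J_1>0$ and $\dot J_2<0$. Both functions tend to $0$, so $J_1<0<J_2$. By \eqref{J2},
$$m_1-m_2=J_1-3J_2+O(\sqrt z\,\delta),\qquad\text{hence}\qquad v\leq C\sqrt z\,\delta.$$
At times when $v\geq0$ we have $vP\leq0$, so \eqref{n2} gives $\delta\lesssim h+1/z$. Thus $\dot z\leq C\sqrt z\,(h+1/z)$. At times when $v<0$, \eqref{n1} and \eqref{n2} give
$$\dot z\leq-|v|+C\big(\sqrt{|v|h}+h+1/z\big)\leq C'(h+1/z).$$
Since $zh\to0$, we have $\dot z\leq Cz^{-1/2}$ at all large times. Therefore $z\lesssim t^{2/3}$. Then \eqref{h} gives $h(t)\gtrsim1/t$, which contradicts $th\to0$.

\noindent\textbf{Case 2:} $\sigma=-1$.
Now \eqref{J2} gives $J_1+J_2=m_1-m_2+O(\sqrt z\,\delta)$. By \eqref{J1}, \eqref{n1} and \eqref{n2},
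$$\dot J_1+\dot J_2=-\frac8{\nu^2}\big(c_1^{3/2}-c_2^{3/2}\big)P+O(\delta^2)=O(\delta^2).$$
Let $V(t)=\sup_{s\geq t}(|v(s)|+h(s))$. For $s\geq t$, \eqref{n2} gives $\delta^2(s)\lesssim h(s)V(t)$. Since $J_1+J_2\to0$, we obtain
$$|v(s)|\lesssim V(t)\int_t^{+\infty}h+\sqrt{z(s)h(s)V(t)}\qquad(s\geq t).$$
The integral tends to $0$ as $t\to+\infty$, and $h\leq zh$. Hence
$$V(t)\lesssim\sup_{s\geq t}z(s)h(s).$$
On the other hand, $|\dot z(s)|\lesssim|v(s)|+\delta(s)\lesssim V(t)$ for $s\geq t$. Since $h$ is decreasing,
$$z(s)h(s)\leq z(t)h(t)+CV(t)\,sh(s).$$
As $sh(s)\to0$, the last two estimates give $V(t)\lesssim z(t)h(t)$. Thus $|\dot z|\lesssim hz$. Since $h$ is integrable, $z$ is bounded. This contradicts $z\to+\infty$, and Theorem \ref{MT2} is proved.\qed

\end{document}
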